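\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\D}{\Delta}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{OBS}[THM]{Observation}
\newtheorem{QUE}[THM]{Question}

\title{Heroic Pairs of Tournaments via Tutte's Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a tournament $D$, a tournament $H$ is a \emph{$D$-hero} if the
tournaments containing neither $D$ nor $H$ have bounded chromatic number.
Kim and Kim reduced the study of such pairs to the case where $D$ contains a
certain seven-vertex tournament, and proved that every $D$-hero then has one
of six forms. We give a short, self-contained proof of their theorem, in which
a tournament version of Tutte's triangle-free graphs replaces the theory of
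forest tournaments. The proof also narrows one of the six forms.
\end{abstract}

\section{Introduction}\label{SEC:intro}

Throughout, graphs and tournaments are finite and non-empty. Suppose that every
graph of large enough chromatic number has an induced subgraph from some finite
list. Then the list includes a complete graph and, by a theorem of
Erd\H{o}s~\cite{erdos}, a forest. Gy\'arf\'as~\cite{gyarfas} and
Sumner~\cite{sumner} conjectured that nothing more is needed. This note
concerns the corresponding problem for tournaments.

Let $T$ be a tournament. We write $T|X$ for the subtournament induced on
$X\subseteq V(T)$. The set $X$ is \emph{transitive} if $T|X$ has no directed
cycle, or equivalently, no cyclic triangle. An \emph{$n$-coloring} of $T$
assigns one of $n$ colors to each vertex so that every color class is
transitive, and the least such $n$ is the \emph{chromatic number} $\chi(T)$.
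We say that $T$ \emph{contains} $H$ if some subtournament of $T$ is isomorphic
to $H$. For a set $\mathcal H$, we call $T$ \emph{$\mathcal H$-free} if it
contains no member of $\mathcal H$, and we write $H$-free for $\{H\}$-free.

\begin{DEF}
A set $\mathcal H$ of tournaments is \emph{heroic} if $\chi$ is bounded on the
$\mathcal H$-free tournaments. We call $H$ a \emph{hero} if $\{H\}$ is heroic,
and a \emph{$D$-hero} if $\{D,H\}$ is heroic.
\end{DEF}

Note that every subtournament of a $D$-hero is a $D$-hero.

\subsection{Three sequences with large chromatic number}

For disjoint vertex sets $X$ and $Y$, we write $X\Rightarrow Y$, and say that
$X$ is \emph{complete to} $Y$, if all edges between them are directed from $X$
to $Y$. The tournament $H_1\Rightarrow H_2$ consists of a copy of $H_1$
complete to a copy of $H_2$. \emph{Strong} means strongly connected.

A partition $(V_1,\ldots,V_{2m+1})$ of $V(T)$ into non-empty sets, with
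$m\ge1$, is a \emph{$\D$-partition} if for all $i<j$,
\[
V_j\Rightarrow V_i \text{ when $i$ and $j$ are both odd,}
\qquad\text{and}\qquad V_i\Rightarrow V_j \text{ otherwise.}
\]
We then write $T=\D(T|V_1,\ldots,T|V_{2m+1})$. When $m=1$, the condition reads
$V_1\Rightarrow V_2\Rightarrow V_3\Rightarrow V_1$ and the partition is a
\emph{trisection}. The parts of a trisection may be rotated, and a tournament
with a trisection is strong. Let $I$ be the one-vertex tournament, $C$ the
cyclic triangle, and $L_k$ the transitive tournament with $k\ge1$ vertices.

\medskip\noindent
{\bf Construction of $D_n$} (Berger et al.~\cite{hero}).
Put $D_1=I$ and $D_{n+1}=\D(I,D_n,D_n)$. In particular, $D_3=\D(I,C,C)$.

\medskip\noindent
{\bf Construction of $A_n$} (Kim and Kim~\cite{kimkim}).
Put $A_1=I$ and $A_{n+1}=\D(I,A_n,I,\ldots,I,A_n,I)$, with $n+1$ copies of $I$
and $n$ copies of $A_n$. The $n+1$ vertices in the odd-numbered parts form the
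\emph{spine} of $A_{n+1}$, and the even-numbered parts are its \emph{blocks}.

\medskip\noindent
{\bf Construction of $T_n$} (after Tutte~\cite{descartes}).
Put $T_1=I$. Given $T_n$, with $t$ vertices say, build $T_{n+1}$ as follows.
\begin{itemize}
\item Take a transitive set of $nt+1$ vertices, the \emph{spine}.
\item For each $t$-element subset $S$ of the spine, add a new set $X_S$
inducing $T_n$, called a \emph{block}, and fix a bijection $f_S:X_S\to S$.
\item Order the blocks arbitrarily, and make each complete to all later ones.
\item For $x\in X_S$ and a spine vertex $w$, direct the edge from $x$ to $w$ if
$w=f_S(x)$, and from $w$ to $x$ otherwise.
\end{itemize}

In section~\ref{SEC:chromatic}, we check that $A_n$ and $T_n$ have chromatic
number at least $n$.

\subsection{Heroic sets of size two}

Heroes were characterized by Berger et al.~\cite{hero}, and heroic pairs were
taken up by Kim and Kim~\cite{kimkim}. Since $\chi(D_n)=n$, one member $D$ of a
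heroic pair is a subtournament of some $D_n$, and such a $D$ is itself a hero
unless it contains $D_3$~\cite[Lemma~1.7]{kimkim}. The main theorem
of~\cite{kimkim} deals with the remaining case.

\begin{THM}[Kim and Kim~{\cite[Theorem~1.9]{kimkim}}]\label{THM:KK}
Suppose that $D$ is a subtournament of some $D_n$ and contains $D_3$. Up to
isomorphism, every $D$-hero $H$ has one of the following forms, where $k$ and
the $k_i$ are positive integers and $H_1,H_2,H'$ are $D$-heroes:
\begin{itemize}
\item[1)] $I$;
\item[2)] $H_1\Rightarrow H_2$;
\item[3)] $\D(I,L_k,H')$ or $\D(I,H',L_k)$;
\item[4)] $\D(L_{k_1},I,L_{k_2},L_{k_3},I)$ or
          $\D(I,L_{k_1},L_{k_2},I,L_{k_3})$;
\item[5)] $\D(I,H',L_{k_1},L_{k_2},I)$ or $\D(I,L_{k_1},L_{k_2},H',I)$;
\item[6)] $\D(I,L_{k_1},L_{k_2},I,L_{k_3},L_{k_4},I)$.
\end{itemize}
\end{THM}

We prove it in the following stronger form.

\begin{THM}\label{THM:main}
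Let $D$ be any tournament containing $D_3$. Then every $D$-hero has one of the
forms 1)--6), with $H'$ transitive in form 5).
\end{THM}

The proof uses two small tournaments,
\[
\D_2=\D(L_2,L_2,L_2)\qquad\text{and}\qquad J=\D(I,C,I,I,I).
\]
In section~\ref{SEC:excluded}, we show that $A_n$ is $D_3$-free and that $T_n$
is $\{\D_2,D_3,J\}$-free. So a $D$-hero lies in some $A_n$ and contains neither
$\D_2$ nor $J$, and by symmetry it does not contain the reverse of $J$. In
section~\ref{SEC:proof}, we read the six forms off from these facts. No outside
result is used.

\subsection{Relation to earlier work}

Kim and Kim place every $D$-hero in two classes: the subtournaments of the
$A_n$, and the \emph{forest tournaments}. For the second class, they start from
a theorem of~\cite{hero} on tournaments whose nearby backward edges have very
different lengths, pass to a limit class, and characterize that class by vertex
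orderings. They then exclude $\D_2$ and an eight-vertex tournament by case
analyses of orderings, and finish by decomposing into prime tournaments.

We keep the $A_n$ part of their argument. The properties of $A_n$ that we prove
are due to them~\cite[Propositions~2.2 and~2.3, Lemma~4.2]{kimkim}, as is the
idea of using $\D_2$ to limit the sizes of parts. The sequence $T_n$ replaces
everything about forest tournaments, and prime tournaments are not needed. The
tournament $J$ has form 5) and belongs to both of their
classes~\cite[Theorem~5.1]{kimkim}, so those classes alone cannot give
Theorem~\ref{THM:main}.

If the vertices of $T_n$ are listed recursively, spine first, then the backward
edges form the triangle-free graph of Tutte, writing as Blanche
Descartes~\cite{descartes}, with a slightly larger spine. Axenovich, Rollin and
Ueckerdt~\cite{ARU} used an ordered version of this graph to avoid certain
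ordered paths. Turning ordered graphs into tournaments in this way is standard;
see~\cite{AACL,hero}. Aubian~\cite{aubian} used a construction of a similar
flavor to disprove a tournament analogue of the Gy\'arf\'as--Sumner conjecture
proposed in~\cite{AACL}, and Aubian and Coulomb~\cite[Section~5]{AC} give
several counterexamples. We have not compared $J$ with those counterexamples,
and claim no priority for $T_n$ or for Lemma~\ref{LEM:T} taken alone. Our
contribution is the short route to Theorem~\ref{THM:main}.

We do not know whether Theorem~\ref{THM:main} has a converse. For $D$ as in
Theorem~\ref{THM:KK}, forms 2) and 3) always give
$D$-heroes~\cite[Theorems~1.10 and~1.12]{kimkim}. Form 4), and form 5) with
$H'$ transitive, are subtournaments of form 6). So the converse comes down to
the following question, whose case $k=1$ is~\cite[Question~1.14]{kimkim}.

\begin{QUE}
For $D$ as in Theorem~\ref{THM:KK}, is $\D(I,L_k,L_k,I,L_k,L_k,I)$ a $D$-hero
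for every $k$?
\end{QUE}

\section{Basic properties of $A_n$ and $T_n$}\label{SEC:chromatic}

The two constructions have the same shape. The spine is transitive, each block
induces the previous tournament of the sequence, and each block is complete to
all later blocks.

\begin{PROP}\label{PROP:chi}
For all $n\ge1$, we have $\chi(A_n)\ge n$ and $\chi(T_n)\ge n$.
\end{PROP}

\begin{proof}
The case $n=1$ is trivial. Assume the statement for $n$, and suppose that
$A_{n+1}$ or $T_{n+1}$ has an $n$-coloring. Then all $n$ colors occur in every
block.

In $A_{n+1}$, two of the $n+1$ spine vertices have the same color. A block
lying between them has a vertex of that color, and these three vertices form a
cyclic triangle, a contradiction.

In $T_{n+1}$, some $t+1$ of the $nt+1$ spine vertices have the same color. As
the spine is transitive, we may write them as $S\cup\{u\}$, where $|S|=t$ and
$S\Rightarrow\{u\}$. Choose $x\in X_S$ of that color. Then
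$x\to f_S(x)\to u\to x$ is a monochromatic cyclic triangle, a contradiction.
\end{proof}

\begin{OBS}\label{OBS:spine}
Let $(G_n)$ be either of the sequences $(A_n)$ and $(T_n)$.
\begin{itemize}
\item[(a)] For $n\ge2$, a strong subtournament of $G_n$ that avoids the spine
lies in a single block.
\item[(b)] If some member of the sequence contains a strong tournament $F$ with
at least two vertices, then for some $n\ge2$, a copy of $F$ in $G_n$ meets the
spine.
\end{itemize}
\end{OBS}

\begin{proof}
In (a), the vertices of the subtournament in the first block that it meets are
complete to its other vertices, so there are no others. For (b), take the least
$n$ such that $G_n$ contains $F$, and apply (a).
\end{proof}

\section{Tournaments not contained in $A_n$ or $T_n$}\label{SEC:excluded}

\begin{LEM}\label{LEM:A}
Every $A_n$ is $D_3$-free.
\end{LEM}

\begin{proof}
Suppose not. By Observation~\ref{OBS:spine}(b), a copy of $D_3$ meets the spine
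of some $A_n$. Outside the spine, the in-neighbors of a spine vertex lie in the
blocks before it and its out-neighbors in the blocks after it, so the former
are complete to the latter. Hence no cyclic triangle has exactly one vertex in
the spine.

Let $(\{a\},P,Q)$ be the trisection of the copy, where $P$ and $Q$ induce
cyclic triangles. As the spine is transitive, there are $p\in P$ and $q\in Q$
outside it. The cyclic triangle $\{a,p,q\}$ shows that $a$ is outside it too.
Every other vertex of the copy forms a cyclic triangle with $a$ and one of
$p,q$, and so is also outside the spine, a contradiction.
\end{proof}

\begin{LEM}\label{LEM:T}
Every $T_n$ is $\{\D_2,D_3,J\}$-free.
\end{LEM}

\begin{proof}
Suppose not. All three tournaments are strong, so by
Observation~\ref{OBS:spine}(b), a copy $F$ of one of them meets the spine of
some $T_n$. Let $W$ be the set of spine vertices of $F$. Then $W$ is non-empty
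and transitive, and the following hold in $F$.
\begin{itemize}
\item[(1)] \emph{A vertex outside $W$ has at most one out-neighbor in $W$.}
\item[(2)] \emph{A vertex in $W$ has at most one in-neighbor in any strong
subtournament disjoint from $W$.}
\end{itemize}
Indeed, (1) holds because $f_S(x)$ is the only out-neighbor of $x\in X_S$ in
the spine, and (2) holds by Observation~\ref{OBS:spine}(a) because each $f_S$
is injective.

\medskip\noindent
{\bf Case 1: $F$ is a copy of $\D_2$.}
Let $(P,Q,R)$ be its trisection into pairs. Being transitive, $W$ does not meet
all three parts, so after rotating we may assume that $W$ meets $P$ and misses
$R$. Since $R\Rightarrow P$, (1) shows that $W\cap P$ is a single vertex $w$.
Applying (1) to the other vertex of $P$ gives $|W\cap Q|\le1$. Thus
$F\setminus W$ meets all three parts, and so it is strong. But it includes the
two vertices of $R$, both in-neighbors of $w$, contrary to (2).

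\medskip\noindent
{\bf Case 2: $F$ is a copy of $D_3$ or $J$.}
In either case, $F$ consists of a vertex $a$ and two cyclic triangles $P,Q$
such that $\{a\}\Rightarrow P$, $P\Rightarrow Q$, and $a$ has at least two
in-neighbors in $Q$. (For $J$, the triangle $Q$ is formed by the last three
parts of the $\D$-partition.)

Suppose that some $w\in Q$ is in $W$. Since $P\Rightarrow\{w\}$, (2) implies
that $P$ meets $W$. Also $P\not\subseteq W$, as $W$ is transitive. So the
triangle $P$ has an edge $y\to z$ with $y\notin W$ and $z\in W$. Then $y$ has
the two out-neighbors $z,w$ in $W$, contrary to (1).

Therefore $W$ misses $Q$, and so $a\notin W$ by (2). Hence $W\subseteq P$, and
applying (1) to $a$ shows that $W$ is a single vertex $z$. Now $F\setminus z$
is strong, because $\{a\}\Rightarrow P\setminus\{z\}\Rightarrow Q$ and the
triangle $Q$ has an edge to $a$. But $z$ has two in-neighbors in it, namely $a$
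and a vertex of $P$, contrary to (2).
\end{proof}

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:proof}

The \emph{reverse} of a tournament is obtained by reversing every edge. This
operation preserves the chromatic number, maps $D_3$ to a copy of itself, and
maps $J$ to $J^*=\D(I,I,I,C,I)$.

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Let $H$ be a $D$-hero. By Lemmas~\ref{LEM:A} and~\ref{LEM:T}, the tournaments
$A_n$, $T_n$ and the reverse of $T_n$ are $D_3$-free, and hence $D$-free. By
Proposition~\ref{PROP:chi}, all three contain $H$ when $n$ is large. So $H$ is
contained in some $A_n$, and by Lemma~\ref{LEM:T}, it is $\{\D_2,J,J^*\}$-free.

Recall that all subtournaments of $H$ are $D$-heroes. If $H$ has one vertex or
is not strong, then it has form 1) or 2). So assume that $H$ is strong with at
least two vertices. By Observation~\ref{OBS:spine}(b), we may regard $H$ as a
subtournament of some $A_n$ that meets the spine.

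List the vertices of $H$ in the order of the parts of $A_n$, and cut the list
into maximal runs of spine vertices and maximal runs of non-spine vertices. An
edge between two different runs points backward in the list exactly when both
are spine runs. Since $H$ is strong, it follows that the first and last runs
are spine runs. Since $H$ is not transitive, there is more than one run. Thus
the runs form a $\D$-partition
\[
(B_0,X_1,B_1,\ldots,X_m,B_m)
\]
of $H$, where $m\ge1$ and every $B_i$ is transitive.

\medskip\noindent
(1) \emph{If $m\ge2$, then every $X_i$ is transitive.}

\medskip
Suppose that $X_i$ includes a cyclic triangle. If $i<m$, adding one vertex from
each of $B_{i-1},B_i,X_{i+1},B_{i+1}$ to the triangle gives $J$. If $i=m$,
adding one vertex from each of $B_{m-2},X_{m-1},B_{m-1},B_m$ gives $J^*$. This
proves (1).

\medskip\noindent
(2) \emph{For $1\le i\le j\le m$, one of the following sets is a single
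vertex:}
\[
B_0\cup\cdots\cup B_{i-1},\qquad X_i\cup\cdots\cup X_j,\qquad
B_j\cup\cdots\cup B_m.
\]

These sets form a trisection of a subtournament, so two vertices from each
would induce $\D_2$. This proves (2).

\medskip\noindent
{\bf Case 1: $m=1$.}
By (2), one of $B_0,X_1,B_1$ is a single vertex. Rotate the trisection so that
this part comes first. One of the other two parts is $B_0$ or $B_1$, which is
transitive, so $H$ has form 3).

\medskip\noindent
{\bf Case 2: $m=2$.}
All five parts are transitive by (1). If $|B_0|=|B_2|=1$, then $H$ has form 5)
with $H'$ transitive. If $|B_0|>1$, then (2) with $(i,j)=(1,1)$ and $(1,2)$
gives $|X_1|=|B_2|=1$. If $|B_2|>1$, then (2) with $(i,j)=(1,2)$ and $(2,2)$
gives $|B_0|=|X_2|=1$. In the last two cases, $H$ has form 4).

\medskip\noindent
{\bf Case 3: $m\ge3$.}
Taking $(i,j)=(2,3)$ in (2) gives $m=3$ and $|B_3|=1$. Taking $(i,j)=(1,2)$ and
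$(2,2)$ gives $|B_0|=|X_2|=1$. All seven parts are transitive by (1), so $H$
has form 6).
\end{proof}

\end{document}
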